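\documentclass[aps,prc,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\vb}{\bar v}
\newcommand{\Eo}{E_{\rm out}}

\begin{document}

\title{Exact jet shape of the medium response and a sharp limit on how far elastic collisions carry the lost energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A jet crossing the quark-gluon plasma leaves part of its energy in soft particles at large angles.
We derive the angular distribution of this energy in closed form for a high-energy parton that scatters elastically in a homogeneous thermal medium, with recoils and holes included and at any momentum transfer.
We prove that the energy flow is a convex function of $\cos\theta$.
It stays convex at any opacity if the recoils thermalize with a relaxation time $\propto k^\alpha$, $0\le\alpha\le1$, through the solvable turbulent gluon cascade, or by angular diffusion.
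The fully thermalized wake is therefore the broadest possible response, whatever the elastic cross section.
In a medium at rest, at least $71\%$ of the net energy lost from a cone of radius $0.4$ is found within one radian of the jet axis, and all of it within $1.23$ radians.
The bound is sharp.
At equal jet energy loss, elastic collisions put more energy into this ring, and less beyond it, than thermalized radiation does.
\end{abstract}

\maketitle

\section{Introduction}

Hard partons produced in heavy-ion collisions lose energy to the quark-gluon plasma by elastic scattering and by induced radiation.
Jet-particle correlations show where this energy goes.
The CMS Collaboration finds an excess of soft particles that extends to a distance $\Delta r\sim1$ from the jet axis \cite{CMS}.

The response of the medium is usually described in one of two ways.
Transport models follow the recoiling partons and subtract the holes they leave behind \cite{Zapp,LBT,KEZ}.
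Hydrodynamic models let the deposited energy and momentum thermalize \cite{Hybrid}.
In a static medium the thermalized wake has the energy flow $1+3\cos\theta$, and numerical solutions of QCD kinetic theory approach this form at late times \cite{MSS}.
In simulations, the jet energy loss depends more strongly on the cone radius with recoils than with a thermalized wake \cite{Silva}.

Luo, Mao, Qin, Wang and Zhang \cite{Luo} studied the CMS observables in the AMPT model \cite{AMPT}, whose parton cascade ZPC \cite{ZPC} is purely elastic.
For one value of the cross section, they found that soft particles at large angles carry much of the lost energy, and that the excess at $\Delta r\lesssim1$ is larger than in the data.
They suggested that, at equal energy loss, elastic collisions move energy to large angles more effectively than radiation, so that adding radiation should reduce the excess.

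Several analytic studies are close to this question.
Lokhtin and Snigirev \cite{LS} estimated the angular structure of collisional energy loss.
Wang, Wei and Zhang \cite{WWZ} computed the net loss from a cone with recoils included.
Djordjevic, Ilic and Djordjevic \cite{DID} derived the cone dependence at leading order with hard-thermal-loop resummation.
Kurkela, Moult, Soloviev and Wiedemann \cite{KMSW} related the higher multipoles of the wake to the relaxation spectrum of the medium, using a soft Fokker-Planck source.
To our knowledge, neither a closed form at arbitrary momentum transfer nor a bound on the shape valid for all cross sections has been given.

In this work we obtain both.
We find the energy flow and the energy lost from a cone as products of Bessel functions, and we prove that the energy flow is convex.
Convexity gives a sharp bound on the jet shape, which holds at any opacity for a broad class of rescattering models.
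It also gives a lower bound on the energy at large angles, and it decides the comparison between elastic collisions and thermalized radiation.
All results are analytic and at parton level.

Section~\ref{sec:model} defines the transport model and the observables.
The results are derived in Sec.~\ref{sec:results} and summarized in Sec.~\ref{sec:summary}.

\section{The transport model and observables}
\label{sec:model}

\subsection{The transport model}

We measure momenta in units of the temperature $T$ and work in the rest frame of the medium unless stated otherwise.
The model has three ingredients.

\begin{itemize}
\item The medium is a homogeneous Boltzmann gas of massless partons with density $n$. It is treated in linear response.

\item The jet is a parton of energy $E\to\infty$ moving along the $z$ axis. It scatters with a cross section $d\sigma/dq^2\ge0$, where $q^2=-t$. This function is arbitrary, except that at high energy it must not depend on the momentum of the target. For ZPC \cite{AMPT,ZPC},
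\begin{equation}
\frac{d\sigma}{dq^2}=\sigma\,\frac{\mu^2(1+\mu^2/s)}{(q^2+\mu^2)^2}
\;\longrightarrow\;\frac{\sigma\mu^2}{(q^2+\mu^2)^2}.
\label{eq:zpc}
\end{equation}

\item The recoils and holes rescatter. We follow the perturbation integrated over space, whose Legendre components in $\cos\theta$ evolve independently. The $\ell=0,1$ components of the energy flow are the deposited energy and momentum, so they are conserved. Only the components with $\ell\ge2$ need a model. For partons of energy $k$ we multiply them by
\begin{equation}
w(k)\,e^{-\ell(\ell+1)\kappa},\qquad
w(k)=\int_0^\infty e^{-a/k}\,d\nu(a),
\label{eq:class}
\end{equation}
where $\kappa\ge0$ and $\nu$ is any nonnegative measure of total mass at most one.
\end{itemize}

Equation~(\ref{eq:class}) covers the following cases. In each of them the time $t$ left after the collision is arbitrary, so there is no expansion in opacity.
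\begin{enumerate}
\item Free streaming of the recoils is $w=1$, $\kappa=0$. Complete thermalization is $w=0$.
\item The conserving relaxation-time approximation \cite{RDN} has counterterms only in $\ell\le1$, and gives $w=e^{-t/\tau_R(k)}$. For $\tau_R\propto k^\alpha$ with $0\le\alpha\le1$, this has the form (\ref{eq:class}). The measure $\nu$ is a point mass for $\alpha=0$ or $1$, and a one-sided stable law in between. This range of $\alpha$ spans the usual collisional and radiative relaxation laws \cite{DMT}.
\item In the solvable collinear cascade of Blaizot, Iancu and Mehtar-Tani \cite{BIM}, a gluon keeps the fraction $e^{-\pi\tau^2}$ of its energy in the cascade, where $\tau^2\propto t^2/k$. If the rest thermalizes, then $w=e^{-a/k}$ with $a\propto t^2$.
\item The angular diffusion model of Ref.~\cite{KMSW} is $w=1$, $\kappa\propto t$.
\end{enumerate}

\subsection{Jet observables}

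For a parton of energy $k$ at angle $\theta$ to the jet, define
\begin{equation}
v=\sin^2\frac\theta2,\qquad \vb=1-v,\qquad b=kv=\frac{k-k_z}{2},
\qquad\text{so that}\quad k=b+\frac{k_\perp^2}{4b}.
\end{equation}
Let $W(v)\,dv$ be the energy of the medium response in $dv$, with the unperturbed medium subtracted.
The function $\frac12W\sin\theta$ is the analogue of the profile $P(\Delta r)$ of Refs.~\cite{CMS,Luo}, with energy in place of $p_T$ and $\theta$ in place of $\Delta r$.
The net energy lost from a cone is
\begin{equation}
\Eo(v)=\int_v^1W(u)\,du .
\end{equation}
We call $W\propto4-6v=1+3\cos\theta$ the thermal wake.
We write $\Pi$ for the projection that removes the $\ell=0,1$ components of a function of $v$.

We compute $W$ for one collision with given $q>0$.
The response to the whole jet is a positive superposition of such terms, over the path and over $n\,d\sigma$, and each term may have its own $\nu$ and $\kappa$.
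Convexity and the bound on the jet shape pass to any such superposition that converges.

\section{Analytical results}
\label{sec:results}

\subsection{Momentum distribution of the jet-correlated partons}

The jet hits a thermal parton of momentum $\bm p$ at a rate proportional to $(1-\cos\theta)e^{-p}d^3p$.
The normalized distribution of the target is
\begin{equation}
dP=p^2v\,e^{-p}\,dp\,dv\,\frac{d\phi}{2\pi}=\frac{1}{4\pi}e^{-p}\,db\,d^2p_\perp .
\label{eq:target}
\end{equation}
In particular, $b$ has the density $be^{-b}$.

Let $Y=q^2/s$, with $s=4Eb$.
Exact two-body kinematics gives the recoil
\begin{equation}
b'=(1-Y)\,b,\qquad \bm k_\perp=(1-Y)\,\bm p_\perp+\sqrt{1-Y}\,\bm q,
\end{equation}
where the two-vector $\bm q$ has length $q$ and uniform azimuth.
This is immediate for $\bm p_\perp=0$.
The general case follows from the Lorentz transformation $\bm k_\perp\to\bm k_\perp+(b'/b)\bm p_\perp$, which fixes the jet momentum and $b'$.
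As $E\to\infty$, the collision keeps $b$ and shifts $\bm p_\perp$ by $\bm q$.
The two outgoing partons share $b$, so together they carry at most the energy $b/v$ outside a cone.
Dominated convergence therefore justifies the limit $E\to\infty$ for the energy lost from a fixed cone in one collision, also after integration with Eq.~(\ref{eq:zpc}).

The shift preserves the measure $db\,d^2p_\perp$.
A recoil at $(k,v)$ comes from a target of energy $k-q\sqrt{\vb/v}\cos\phi+q^2/(4kv)$, where $\phi$ is the angle between $\bm k_\perp$ and $\bm q$.
Averaging over $\phi$ and subtracting the hole gives
\begin{equation}
\frac{dN}{dk\,dv}=k^2v\,e^{-k}\left[e^{-q^2/(4kv)}\,I_0\!\left(q\sqrt{\vb/v}\right)-1\right].
\label{eq:source}
\end{equation}

The recoil gains the energy $(2\bm p_\perp\cdot\bm q+q^2)/4b$.
Since $\langle1/b\rangle=1$ and $b$ is unchanged, we have the sum rules
\begin{equation}
\int_0^1W\,dv=\Delta E=\frac{q^2}{4},\qquad \int_0^1vW\,dv=0 .
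\label{eq:sumrules}
\end{equation}
The first is the Einstein relation. Rescattering preserves both.

The particles at large angles are necessarily soft.
A recoil outside the cone $v$ with energy above $k_0$ has $b>k_0v$ and $k<b/v$.
For every cross section, the energy produced in such recoils per collision is therefore at most
\begin{equation}
\frac1v\int_{k_0v}^\infty b^2e^{-b}\,db .
\end{equation}
This falls exponentially for $k_0\gg T/\sin^2(\theta/2)$.

The term of order $q^2$ in Eq.~(\ref{eq:source}) is $\frac14q^2k^2e^{-k}(\vb-1/k)$, which contains only $\ell=0,1$.
At this order the energy flow is the thermal wake at all times, for any isotropic collision integral that conserves energy and momentum, including that of ZPC.%
\footnote{The Fokker-Planck source of Ref.~\cite{KMSW} has $\ell\ge2$ moments of its own. It differs from this limit, and our results do not apply to it.}
All further structure comes from finite momentum transfer.

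\subsection{Angular distribution of the energy}

Multiply the recoil term of Eq.~(\ref{eq:source}) by $ke^{-a/k}$ and use $\int_0^\infty k^3e^{-k-B^2/4k}dk=B^4K_4(B)/8$.
The result is
\begin{equation}
F_a(v)=\frac v8\,B^4K_4(B)\,I_0(A),\qquad A^2=\frac{q^2\vb}{v},\qquad B^2=\frac{q^2}{v}+4a .
\label{eq:F}
\end{equation}
It grows like $v^{-1/2}$ as $v\to0$.
The hole term is linear in $v$, so $\Pi$ removes it.
Together with Eq.~(\ref{eq:sumrules}), this gives the exact energy flow
\begin{equation}
W(v)=\frac{q^2}{4}\,(4-6v)+\Pi\,e^{\kappa\Delta_\Omega}\!\int F_a(v)\,d\nu(a),
\label{eq:W}
\end{equation}
where $\Delta_\Omega$ is the Laplacian on the sphere.
For free streaming it reduces to $W=F_0-6v$.

\medskip
\noindent\textbf{Result 1.} \emph{For every $q>0$, $\kappa\ge0$ and $\nu\neq0$, the energy flow (\ref{eq:W}) satisfies $W''(v)>0$ for $0<v<1$.}
\medskip

We first show that $F_a''>0$.
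Below, $I_n$ has the argument $A$ and $K_n$ the argument $B$.
For any function $H$ of $\xi=1/v$, one has $d^2(vH)/dv^2=\xi^3d^2H/d\xi^2$.
Both $A^2$ and $B^2$ are linear in $\xi$ with slope $q^2$.
Hence $d/d\xi=\frac12q^2\mathcal D$ with $\mathcal D=A^{-1}\partial_A+B^{-1}\partial_B$, and
\begin{equation}
F_a''=\frac{q^4Q}{32v^3},\qquad
Q=\mathcal D^2\!\left[B^4K_4I_0\right]=B^2K_2I_0-\frac{2B^3}{A}K_3I_1+\frac{B^4}{A^2}K_4I_2 .
\label{eq:Q1}
\end{equation}
The Bessel recurrences give
\begin{gather*}
K_2=K_0+\frac2BK_1,\qquad K_3=\frac4BK_0+\Big(1+\frac8{B^2}\Big)K_1,\qquad
K_4=\Big(1+\frac{24}{B^2}\Big)K_0+\Big(\frac8B+\frac{48}{B^3}\Big)K_1,\\
I_0-\frac8AI_1+\frac{24}{A^2}I_2=I_4,\qquad I_1-\frac4AI_2=I_3 .
\end{gather*}
Inserting them, and writing $r=B/A>1$, we find
\begin{equation}
Q=B^2\left[K_2I_4-2rK_1I_3+r^2K_0I_2\right].
\label{eq:Q2}
\end{equation}
Set $y=BK_1/K_0$ and $z=AI_3/I_4$.
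Then $K_2/K_0=1+2y/B^2$ and $I_2/I_4=1+6z/A^2$, so that
\begin{equation}
G\equiv\frac{A^2Q}{B^2K_0I_4}=(1+r^2)A^2+6r^2z-2y\left(z-r^{-2}\right).
\label{eq:G}
\end{equation}

We need two bounds on these ratios,
\begin{equation}
y<B+\frac12,\qquad 8<z<\bar z\equiv A+\frac72+\frac9A .
\label{eq:ratios}
\end{equation}
The first holds because $K_0'=-K_1$ and
$\sqrt B\,e^BK_0(B)=\int_0^\infty e^{-u}[u(2+u/B)]^{-1/2}du$ increases with $B$.
The lower bound on $z$ follows from $z=8+AI_5/I_4$.
For the upper bound, note that $z$ obeys the Riccati equation $Az'=A^2+8z-z^2$, whereas
\begin{equation}
A\bar z'-\left(A^2+8\bar z-\bar z^2\right)=\Big(\frac9A-1\Big)^2+\frac54>0 .
\label{eq:riccati}
\end{equation}
Clearly $z<\bar z$ near $A=0$.
At a first crossing we would have $z'\ge\bar z'$, which Eq.~(\ref{eq:riccati}) forbids.

Since $z>r^{-2}$, the bound on $y$ gives
\begin{equation}
G>(1+r^2)A^2+\frac{2rA+1}{r^2}-2z\Big(rA+\frac12-3r^2\Big).
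\end{equation}
If the last bracket is not positive, then $G>0$.
Otherwise we replace $z$ by $\bar z$ and collect powers of $A$:
\begin{equation}
G>(r-1)^2A^2+\frac{(r-1)(6r^2-r-2)}{r}\,A+\Big(21r^2-18r-\frac72+\frac1{r^2}\Big)+\frac{9(6r^2-1)}{A}.
\end{equation}
The third term equals $1/2$ at $r=1$ and increases with $r$.
The other three are nonnegative for $r\ge1$.
Thus $Q>0$ and $F_a''>0$.

Integration over $\nu$ preserves this sign, and $\Pi$ does not change the second derivative.
It remains to include angular diffusion.
The function $d^2P_\ell(1-2v)/dv^2$ is the zonal harmonic of degree $\ell-2$ on the sphere $S^6$, with Laplace eigenvalue $-(\ell-2)(\ell+3)=6-\ell(\ell+1)$.
The function $F_a''$ is integrable with the measure $v^2\vb^2dv$ of $S^6$.
So $e^{\kappa\Delta_\Omega}$ acts on the second derivative as $e^{-6\kappa}$ times the heat flow on $S^6$, whose kernel is positive.
This proves Result~1.

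Some restriction on the rescattering is necessary.
For a general $w$ and $\kappa=0$, Eq.~(\ref{eq:source}) gives
\begin{equation}
W''(1)=\frac{q^4}{16}\int_0^\infty dk\,k\,w(k)\,e^{-k-q^2/4k}\Big(1-2k+\frac{k^2}{2}\Big).
\end{equation}
Take $w=\exp(-\epsilon k^{-\alpha})$ with $1<\alpha<2$.
As $q\to0$, the integral tends to $-\frac12\epsilon\,\alpha(\alpha-1)\Gamma(2-\alpha)+o(\epsilon)$, which is negative for small $\epsilon$.
Convexity therefore fails immediately above $\alpha=1$.

Quantum statistics, on the other hand, can be included.
The shifts $\pm\bm q$ are equally likely, and $f(p)[1\pm f(k)]-f(k)[1\pm f(p)]=f(p)-f(k)$, so the source is linear in the thermal distribution $f$.
For gluon exchange with a common screened propagator, the gluon and quark targets enter as
\begin{equation}
6n_B+2N_fn_F=\sum_{j\ge1}\left[6-2N_f(-1)^j\right]e^{-jk}.
\end{equation}
For $N_f\le3$ this is a positive sum of Boltzmann distributions.
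Convexity and the second sum rule then hold for the QCD plasma as well, provided all species have the same factor (\ref{eq:class}).

\subsection{Energy lost from the jet cone}

For free streaming the integral over angles can also be done exactly.
At $a=0$ we have $A^2/B^2=\vb$.
Equation~(\ref{eq:Q2}) then states that $\mathcal D^2[A^4I_4K_0]=\vb^2Q$, that is,
\begin{equation}
\vb^2F_0''=Z'',\qquad Z=\frac v8\,A^4I_4(A)\,K_0(B).
\label{eq:dual}
\end{equation}
We integrate from $v$ to $1$, where $Z=O(\vb^4)$.
Two integrations by parts give $\int_v^1F_0\,du=\vb F_0+\frac12(\vb^2F_0'-Z')$.
Evaluating the derivatives and subtracting the holes, we obtain the following formula.

\medskip
\noindent\textbf{Result 2.} \emph{With free-streaming recoils, the net energy that one collision removes from a cone of half-angle $\theta$ is}
\begin{align}
\Eo=\frac{A^2}{32}\Big[&AB^2(I_3K_0-I_1K_4)+A^2B\,(I_0K_3-I_4K_1)\nonumber\\
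&+2A^2(I_0K_4-I_4K_0)+4q^2I_0K_4\Big]-3(1-v^2),
\label{eq:Eout}
\end{align}
\emph{where $A=q\cot(\theta/2)$ and $B=q/\sin(\theta/2)$.}
\medskip

For small $q$ this tends to $\frac14q^2\vb(1-3v)$, the value for the thermal wake.
For large $q$ it tends to $-3(1-v^2)$, because a hard collision sweeps a thermal parton into the cone.
The loss per unit length, $d\Eo/dL=n\int d\sigma\,\Eo$, is thus finite for the ZPC cross section at any $\mu$, although the loss of the leading parton grows like $\ln E$.

For weak screening the last integral is elementary.
Restoring $T$, we find for $\mu/T\to0$ at fixed angle
\begin{equation}
\frac{d\Eo}{dL}=\frac{n\sigma\mu^2}{4T}\left\{\ln\frac1v-2\vb+\vb(1-3v)\Big[\ln\frac{4T^2}{\mu^2}+1-2\gamma_E\Big]+o(1)\right\}.
\label{eq:NLL}
\end{equation}
To derive this, let $\hat W=\int dq^2(q^2+\mu^2)^{-2}W$ and $U(v)=\int_v^1(u-v)\hat W''(u)\,du$.
Taylor's formula at $v=1$ and the second sum rule give
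\begin{equation}
\hat W=(3v-2)\,\hat W(1)+U(v)-6\vb\int_0^1u\,U(u)\,du .
\label{eq:taylor}
\end{equation}
By Result~1, $\hat W''$ increases monotonically as $\mu\to0$.
Its limit follows from Eq.~(\ref{eq:dual}) and the power series of $I_4$:
\begin{equation}
\int\frac{dq^2}{q^4}\,Z=\frac{\vb^2}{4}\int_0^\infty dB\,B\,K_0(B)\,I_4(\sqrt{\vb}\,B)
=\frac14\sum_{j\ge0}\frac{[(j+2)!]^2}{j!\,(j+4)!}\,\vb^{\,j+4}.
\end{equation}
The second derivative of this series is $\vb^2/(2v^3)$.
Hence $\hat W''\to1/(2v^3)$, $U\to\vb^2/(4v)$ and $\int uU\,du\to1/12$.
Finally, Eq.~(\ref{eq:source}) at $v=1$ gives, with $\eta=\mu^2/4k$ and the exponential integral $E_1$,
\begin{equation}
\hat W(1)=-\frac14\int_0^\infty dk\,k^2e^{-k}e^{\eta}E_1(\eta)
=-\frac12\Big[\ln\frac4{\mu^2}+\frac32-2\gamma_E\Big]+o(1).
\end{equation}
Integrating Eq.~(\ref{eq:taylor}) from $v$ to $1$ yields Eq.~(\ref{eq:NLL}).

\subsection{Jet shape and redistribution of the lost energy}

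We return to general rescattering.
To represent radial flow, we also let the medium move along the jet with a uniform velocity $\beta$.
The variable $v$ still refers to the medium frame.
It is related to the laboratory angle by $v/\vb=\frac{1+\beta}{1-\beta}\tan^2(\theta/2)$.
The laboratory energy of a parton is $\gamma k\,m(v)$, with $m=1+\beta-2\beta v>0$ and $\gamma=(1-\beta^2)^{-1/2}$.
Thus $\Eo(v)=\gamma\int_v^1mW\,du$.
For the thermal wake this is proportional to
\begin{equation}
h(v)=\int_v^1m(u)(4-6u)\,du=\vb\left[(1+\beta)(1-3v)+4\beta v^2\right].
\end{equation}
The function $h$ has a single zero $v_*$ in $(0,1)$ and is positive below it.
For $\beta=0$, $v_*=1/3$.

\medskip
\noindent\textbf{Result 3.} \emph{For every elastic cross section and every rescattering of the form (\ref{eq:class}),}
\begin{equation}
\Eo(v)\le\frac{h(v)}{h(v_0)}\,\Eo(v_0)\qquad\text{for}\quad 0<v_0<v\le v_* .
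\label{eq:main}
\end{equation}
\emph{Equality holds for the thermal wake, and the inequality is strict unless thermalization is complete.}
\medskip

The proof is a sign-counting argument that uses only $W''>0$ and $\int vW\,dv=0$.
We first show that $\Eo(v_*)<0$.
Define
\begin{equation}
g(u)=m(u)\,\Theta(u-v_*)-\lambda u,\qquad \lambda=3\int_{v_*}^1u\,m(u)\,du>0 .
\end{equation}
By the choice of $\lambda$, the function $g$ is orthogonal to $u$ on $(0,1)$.
It is also orthogonal to $4-6u$, because $h(v_*)=0$.
So $g$ is orthogonal to all linear functions and must change sign at least twice.
It is negative on $(0,v_*)$ and linear on $(v_*,1)$.
Its signs are therefore $-,+,-$, with changes at $v_*$ and at some $v_1\in(v_*,1)$.
Let $\ell_W$ be the linear function that agrees with $W$ at these two points.
By convexity, $W-\ell_W$ has the signs $+,-,+$.
Hence
\begin{equation}
\Eo(v_*)=\gamma\int_0^1gW\,du=\gamma\int_0^1g\,(W-\ell_W)\,du<0 .
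\end{equation}

Now let $c=\Eo(v_0)/[\gamma h(v_0)]$ and $D(v)=\int_v^1m\,\delta W\,du$, where $\delta W=W-c\,(4-6u)$ is convex.
Then $D(v_0)=0$ and $D(v_*)<0$.
Suppose that $D(v)\ge0$ for some $v\in(v_0,v_*)$.
The integral of $m\,\delta W$ would be nonpositive on $(v_0,v)$, positive on $(v,v_*)$, and negative on $(v_*,1)$.
Then $\delta W$ would be positive at a point lying between two points where it is not, which is impossible for a convex function.
So $D(v)<0$, and Result~3 follows.

For a medium at rest, $h=0.847$ at $\theta=0.4$ and $h=0.239$ at $\theta=1$.
Equation~(\ref{eq:main}) shows that at least $71\%$ of the net energy lost from a jet of radius $0.4$ lies in the ring $0.4<\theta<1$.
A cone of half-angle $\arccos(1/3)=1.23$ recovers all of it.
Flow along the jet tightens the limit: for $\beta=0.5$ this angle is $0.89$.

Result~3 limits the energy at large angles from above.
The quadrupole limits it from below.
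Two integrations by parts and Result~1 give
\begin{equation}
W_2\equiv\int_0^1W\,P_2(1-2v)\,dv=\frac12\int_0^1v^2\vb^2\,W''\,dv\ge0 .
\label{eq:W2}
\end{equation}

\medskip
\noindent\textbf{Result 4.} \emph{For $\beta=0$, $v\le1/3$ and every rescattering of the form (\ref{eq:class}),}
\begin{equation}
\vb(1-3v)\,\Delta E-\vb^2W_2\;\le\;\Eo(v)\;\le\;\vb(1-3v)\,\Delta E .
\label{eq:twosided}
\end{equation}
\emph{If $w$ does not depend on $k$, then $W_2\le q^4/64$ per collision, that is, $W_2/\Delta E\le q^2/(16T^2)$.}
\medskip

Up to a linear function, $W(v)=\int_0^1(u-v)_+W''(u)\,du$.
Applying $\Pi$ and integrating over the cone, we find
\begin{equation}
\vb(1-3v)\,\Delta E-\Eo(v)=\frac12\int_0^1u^2(1-u)^2\,W''(u)\,M(v,u)\,du ,
\end{equation}
where
\begin{equation}
M=\frac{\vb\,(1-3v+2uv)}{(1-u)^2}\quad(u\le v),\qquad
M=\vb^2-\Big(\vb-\frac vu\Big)^2\quad(u\ge v).
\end{equation}
Let $v\le1/3$.
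The first expression is nonnegative and increases with $u$ up to the value $1-2v\le\vb^2$.
The second lies between $0$ and $\vb^2$, since $v\le v/u\le1\le2\vb$.
Together with Eq.~(\ref{eq:W2}), this proves Eq.~(\ref{eq:twosided}).

For free streaming, Eq.~(\ref{eq:dual}) gives $W_2=\frac12\int_0^1v^2Z''dv=\int_0^1Z\,dv$.
Using $A<B$ and $|dv|/v=2\,dB/B$, we get
\begin{equation}
W_2\le\frac{q^4}{4}\int_0^\infty I_4(B)K_0(B)\,\frac{dB}{B}=\frac{q^4}{64}.
\end{equation}
The integral equals $1/16$, because $[B(I_4'K_0-I_4K_0')]'=16I_4K_0/B$ and the bracket runs from $0$ to $1$.
A constant $w$ and angular diffusion only reduce $W_2$.
This proves Result~4.

As an example, take collisions with $q\le2T$ and a constant $w$.
At any opacity, between $61\%$ and $85\%$ of the energy they take from the leading parton leaves a cone of radius $0.4$.
Between $9\%$ and $24\%$ lies beyond one radian.
This makes the main finding of Ref.~\cite{Luo} quantitative for such collisions.
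The same bound shows that Eq.~(\ref{eq:main}) at $\beta=0$ is saturated as $q\to0$ even without rescattering.

Finally, we compare elastic collisions with radiation.
Let the jet also feed a collinear cascade whose lost energy thermalizes, as in the two-step picture of Refs.~\cite{BIM,MSS}.
The cascade deposits equal energy and momentum, so it adds a thermal wake and saturates Eq.~(\ref{eq:main}).
Fix the total loss from the cone $v_0$, and replace part of the elastic loss by radiative loss.
Unless the elastic response is already fully thermalized, the energy in the ring between $v_0$ and $v\le v_*$ strictly decreases, and the energy beyond the ring strictly increases.
The expectation of Ref.~\cite{Luo}, that radiation reduces the excess in the measured range, therefore holds in this model for every elastic cross section.
The reason is that elastic collisions carry the energy less far than thermalized radiation, so more of it stays in that range.
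Gluons that leave the cone before they thermalize are not part of this comparison.

\section{Summary}
\label{sec:summary}

We have derived the energy flow of the elastic medium response to a high-energy parton in closed form, Eq.~(\ref{eq:W}), for any momentum transfer.
For free-streaming recoils, the energy lost from a cone is given by Eq.~(\ref{eq:Eout}), and for weak screening by the elementary formula (\ref{eq:NLL}).
The energy flow is convex in $\cos\theta$, and it remains so at any opacity for the rescattering models (\ref{eq:class}).
The thermal wake is therefore the broadest response that any elastic cross section can produce, in the precise sense of Eq.~(\ref{eq:main}).
The quadrupole bounds the distance from this limit.

These statements concern partons in a homogeneous medium and a collinear jet of asymptotically high energy.
They do not include longitudinal expansion, hadronization or experimental cuts, so the percentages above are not predictions for the CMS data.
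The ZPC cross section is treated exactly in the collisions of the jet.
The later collisions of the recoils are covered by the full ZPC collision integral only at order $q^2$, and otherwise by Eq.~(\ref{eq:class}).
Whether Eq.~(\ref{eq:main}) holds for the full collision integral at all momentum transfers remains open.

\end{document}
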